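\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}\newcommand{\XX}{\mathbb X}
\newcommand{\K}{\mathscr K}\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}\newcommand{\osc}{{\rm osc}}
\newcommand{\n}{{\bf n}}\newcommand{\tL}{\tilde L}
\allowdisplaybreaks

\title{\bf Sharp Growth Conditions for SDEs Depending on Future Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
F.-Y. Wang solved an SDE whose drift depends on the future distributions of its solutions, assuming that this dependence is bounded. We allow unbounded dependence and find necessary and sufficient growth conditions for well-posedness. The potential and the source may have any subcritical singularity.
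\end{abstract}

\section{Introduction}

Several kinds of stochastic equations represent nonlinear PDEs. McKean's equations \cite{MC} involve the present law of the solution, backward SDEs \cite{PP} prescribe a terminal value, and the Lagrangian descriptions of the Navier--Stokes equation in \cite{CI,Z} involve the laws of a whole flow. In the last spirit, Wang \cite{W0,W} introduced singular SDEs whose drift depends on the future distributions for all starting points. See \cite{HRZ} for other equations depending on a flow of distributions. We determine how fast such a drift may grow.

Let $d,m\in\mathbb N$, $T>0$, and $E=\R^d$ or $\T^d$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$. We are given $u_0:E\to\R^m$, measurable functions $\sigma,V,g$ on $[0,T]\times E$ with values in $\R^{d\otimes d},\R,\R^m$, and a measurable map $F_t(x,y,z)\in\R^d$, where $(y,z)\in\R^m\times\R^{d\otimes m}$. For a $d$-dimensional Brownian motion $W$, the equation is
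\begin{equation}\label{S}\begin{split}
&\dd X_{t,s}^x=F_s(\cdot,\psi_s,\nabla\psi_s)(X_{t,s}^x)\dd s+\sigma_s(X_{t,s}^x)\dd W_s,\quad s\in[t,T],\quad X_{t,t}^x=x,\\
&\psi_t(x):=\E\bigg[u_0(X_{t,T}^x)\e^{\int_t^TV_r(X_{t,r}^x)\dd r}+\int_t^Tg_s(X_{t,s}^x)\e^{\int_t^sV_r(X_{t,r}^x)\dd r}\dd s\bigg],
\end{split}\end{equation}
for all $(t,x)\in[0,T]\times\R^d$. With $a=\frac12\sigma\sigma^*$ and $L_t={\rm tr}\{a_t\nabla^2\}$, the associated PDE is
\begin{equation}\label{P}
(\partial_t+L_t)\psi_t+F_t(\cdot,\psi_t,\nabla\psi_t)\cdot\nabla\psi_t+V_t\psi_t+g_t=0,\qquad\psi_T=u_0.
\end{equation}
Compared with \cite{W}, we have reversed time in the coefficients and included the drift $b$ of that paper in $F$; see Remark \ref{Rb}.

Theorem 2.1 of \cite{W} gives well-posedness of \eqref{S} when $V$ and $g$ lie in the localized Krylov--R\"ockner class $\tL_q^p$, $\frac dp+\frac2q<1$, and $F$ is Lipschitz in $(y,z)$ with $F-F(\cdot,0,0)$ \emph{bounded}. This excludes the KPZ drift $F=z$, which is treated there only in a model example, by the Cole--Hopf transform. It also excludes the Burgers drift $F=-y$ when $V$ or $g$ is singular in space. Measurable coefficients and quadratic gradient terms have been studied for parabolic systems and forward-backward SDEs in \cite{BF,XZ,LMT,J1,J2}. There the bound on $\psi$ comes from conditions on the zero order terms that are uniform in $x$, and the drift plays no role in it.

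For singular $V$ or $g$ the drift does play a role: it can hold the process near a singularity, which increases $\psi$ and hence the drift. The strength of this feedback is governed by
\begin{equation}\label{gam}
\gamma=\gamma(p,q):=\frac dp+\frac1q\ \ \text{if }E=\R^d,\qquad\gamma=\gamma(p,q):=\frac dp\ \ \text{if }E=\T^d.
\end{equation}
We show that a growth rate $\phi(|y|+|z|)$ of $F$ is admissible for all potentials $V\in\tL^p_q$ if and only if
$$\int_1^\infty\frac{\dd r}{r\,\phi(r)^\gamma}=\infty.$$
In particular, the theorem of \cite{W} is false for general Lipschitz $F$. If $V$ is bounded above and $g\in\tL_q^p$, the criterion for the growth in $y$ becomes $\int_1^\infty\phi(r)^{-\gamma}\dd r=\infty$, and linear growth in $z$ is allowed when $\gamma\le1$ or $m=1$. Both results cover the whole range $\frac dp+\frac2q<2$, outside of which $\psi$ can be infinite even for $F=0$. One point is not settled: the optimal growth in $z$ in the second result, for systems with $\gamma>1$. This case does not arise in the range of \cite{W}; see Remark \ref{Rz}.

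Our main tool is a Krylov estimate with the sharp dependence on the energy of the drift (Lemma \ref{LK}). It combines the entropy inequality with Khasminskii's lemma; another refinement of Khasminskii's estimate is given in \cite[Section 5]{WWY}. The logarithmic changes of drift in Section 4 go back to Fleming \cite{F}. The passage from boundedness to continuity by BMO martingales follows an idea of Delarue \cite{D} and Jackson \cite{J2}, and the passage from continuity to gradient bounds is classical, cf. \cite{LSU}.

Section 2 contains the statements and Section 3 the lemmas. Well-posedness is proved in Section 4, and the counterexamples are built in Section 5.

\section{Main results}

Let $U_x$ be the unit ball centered at $x$. Following \cite{XXZZ}, set
$$\|f\|_{\tL_q^p(t,s)}:=\sup_{x\in\R^d}\bigg(\int_t^s\|f_r1_{U_x}\|_{L^p}^q\,\dd r\bigg)^{1/q},$$
and omit $(t,s)$ when it equals $(0,T)$. We use the classes
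$$\K_1:=\Big\{(p,q)\in(2,\infty)^2:\tfrac dp+\tfrac2q<1\Big\},\qquad\K_2:=\Big\{(p,q)\in(1,\infty)^2:\tfrac dp+\tfrac2q<2\Big\}.$$
Note that $\gamma<1$ on $\K_1$ and $\gamma<2$ on $\K_2$. Fix $(p_0,q_0)\in\K_1$ and write
$$\LL_1:=\tL_{q_0}^{p_0},\qquad\LL_2:=\tL_{q_0/2}^{p_0/2}.$$
Every pair in $\K_2$ has the form $(p_0/2,q_0/2)$. Below, $0\le f_0\in\LL_1$, and $\phi:[0,\infty)\to[1,\infty)$ is non-decreasing. The first of the following conditions is assumed throughout.

\begin{enumerate}
\item[$(H_\sigma)$] $\sigma$ and $\sigma^{-1}$ are bounded, $\sigma_t$ is uniformly continuous, uniformly in $t$, and $\sigma_t$ is weakly differentiable with $|\nabla\sigma|\le\sum_{i=1}^lf_i$ for some $f_i\in\tL_{q_i}^{p_i}$, $(p_i,q_i)\in\K_1$.
\item[$(H_1)$] $u_0$ is bounded and Lipschitz, $V,g,F(\cdot,0,0)\in\LL_1$, and $F$ is locally Lipschitz in $(y,z)$, uniformly in $(t,x)$.
\item[$(H_2)$] $u_0$ is bounded and $\theta$-H\"older for some $\theta\in(1-\frac2{q_0},1]$, $V,g\in\LL_2$, $F(\cdot,0,0)\in\LL_1$, and for every $n$ there is $K_n$ such that, for $|y|,|\tilde y|\le n$,
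$$|F_t(x,y,z)-F_t(x,\tilde y,\tilde z)|\le K_n\big\{(1+|z|+|\tilde z|)|y-\tilde y|+|z-\tilde z|\big\}.$$
\end{enumerate}

\begin{defn}\label{D}
(1) A family $(X_{t,s}^x)$ of continuous adapted processes solves \eqref{S} if $\psi$ is well defined, measurable and weakly differentiable in $x$, the drift $\beta:=F(\cdot,\psi,\nabla\psi)$ belongs to $\LL_1$, and for all $(t,x)$ we have $\E\int_t^T|\beta_s|(X_{t,s}^x)\dd s<\infty$ and the SDE holds.

(2) A bounded continuous function $\psi$ solves \eqref{P} on $[t,T]$ if $\nabla\psi,\beta\in\LL_1(t,T)$, $\partial_t\psi,\nabla^2\psi\in\LL_2(t,s)$ for all $s<T$, $\psi_T=u_0$, and the PDE holds a.e.
\end{defn}

The requirement $\beta\in\LL_1$ is automatic when $F-F(\cdot,0,0)$ is bounded. It makes the SDE with frozen drift well-posed and forces $\psi$ to be bounded.

\subsection{Well-posedness}

\begin{thm}\label{T1}
Let $(p,q)\in\K_2$ and $V^+\in\tL_q^p$, and suppose that
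\begin{equation}\label{G1}
|F_t(x,y,z)|\le f_0(t,x)+\phi(|y|+|z|),\qquad\int_1^\infty\frac{\dd r}{r\,\phi(r)^\gamma}=\infty.
\end{equation}
Assume either $(H_1)$, or $(H_2)$ with $\phi$ concave. Then the following hold.
\begin{enumerate}
\item[$(1)$] The SDE \eqref{S} has a unique solution.
\item[$(2)$] Its function $\psi$ is the unique solution of \eqref{P} on $[0,T]$. Under $(H_1)$, $\nabla\psi$ is bounded.
\item[$(3)$] For $k\in(1,\infty)$ and $v\in\R^d$, the derivative $\nabla_vX_{t,\cdot}^x$ exists in $L^k(\Omega\to C([t,T];\R^d))$, and
$$\sup_{t,x}\E\Big[\sup_{s\in[t,T]}|\nabla_vX_{t,s}^x|^k\Big]\le c_k|v|^k.$$
For $t<s$ and bounded measurable $f$, the function $P^X_{t,s}f(x):=\E f(X_{t,s}^x)$ satisfies
\begin{gather*}
\nabla_vP^X_{t,s}f(x)=\frac1{s-t}\E\bigg[f(X_{t,s}^x)\int_t^s\big\langle\sigma_r^{-1}(X_{t,r}^x)\nabla_vX_{t,r}^x,\dd W_r\big\rangle\bigg],\\
|\nabla P^X_{t,s}f|\le c_k(s-t)^{-1/2}(P^X_{t,s}|f|^k)^{1/k}.
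\end{gather*}
For $f\in C_b^1$, also $|\nabla P^X_{t,s}f|\le c_k(P^X_{t,s}|\nabla f|^k)^{1/k}$.
\end{enumerate}
\end{thm}

Much faster growth is possible when the potential is bounded above.

\begin{thm}\label{T2}
Assume $(H_1)$ or $(H_2)$. Let $(p,q)\in\K_2$, $g\in\tL_q^p$, $\int_0^T\|V_t^+\|_\infty\dd t<\infty$, and
$$\int_1^\infty\frac{\dd r}{\phi(r)^\gamma}=\infty.$$
Suppose that for some $K>0$ one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $|F_t(x,y,z)|\le f_0(t,x)+\phi(|y|)+K|z|^{1\wedge(1/\gamma)}$;
\item[{\rm(b)}] $m=1$ and $|F_t(x,y,z)|\le f_0(t,x)+\phi(|y|)+K\phi(|y|)^{2-\gamma}|z|$.
\end{enumerate}
Then assertions $(1)$--$(3)$ of Theorem \ref{T1} hold.
\end{thm}

\subsection{Sharpness}

Both integral conditions are necessary, already for scalar equations with additive noise. Adding zero components gives the same result for every $m$.

\begin{thm}\label{T3}
Let $(p,q)\in\K_2$, $T>0$, $m=1$, $\sigma=\sqrt2I$, and let $\phi$ be locally Lipschitz. In each of the following cases there exist $u_0\in C_b^2(E)$, $0\le f\in\tL_q^p$ and a vector field $\n$ on $[0,T]\times E$ with $|\n|\le1$ such that \eqref{S} has no solution, whatever the choice of $(p_0,q_0)$.
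\begin{enumerate}
\item[$(1)$] $\int_1^\infty r^{-1}\phi(r)^{-\gamma}\dd r<\infty$, $V=f$, $g=0$, and $F=\phi(|y|)\n$ or $F=\phi(|z|)\n$.
\item[$(2)$] $\int_1^\infty\phi(r)^{-\gamma}\dd r<\infty$, $V=0$, $g=f$, and $F=\phi(|y|)\n$ or $F=\phi(|y|)^{2-\gamma}z$.
\end{enumerate}
\end{thm}

If $(p,q)\in\K_1$, these data satisfy $(H_1)$ with $(p_0,q_0)=(p,q)$. In general they satisfy $(H_2)$ with $(p_0,q_0)=(2p,2q)$, provided $\phi$ is concave in case (1).

\begin{rem}
The setting of \cite[Theorem 2.1]{W} is $(H_1)$ with constant $\phi$. (When $\|V_t\|_\infty$ and $\|g_t\|_\infty$ are integrable, $\psi$ is bounded a priori, and one first truncates $F$ in $y$.) The following thresholds are consequences of Theorems \ref{T1}--\ref{T3}.
\begin{enumerate}
\item[(a)] Growth $\log^k(\e+|y|+|z|)$ is admissible for all $V\in\tL_q^p$ if and only if $k\le1/\gamma$.
\item[(b)] For bounded $V$, well-posedness holds for all $F$ Lipschitz in $(y,z)$ and all $g\in\tL_q^p$ if and only if $\gamma\le1$. This includes all of $\K_1$.
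\end{enumerate}
\end{rem}

\begin{rem}\label{Rb}
In \cite{W} there is a further drift $b$, Lipschitz in $x$ uniformly in $t$, with $b(\cdot,0)$ bounded. A bounded $b$ is part of $F$. In general, let $\Theta_t$ be the flow of a spatial mollification $\bar b$ of $b$. Then $b-\bar b$ is bounded, and so are the derivatives of $\Theta_t^{\pm1}$ of orders one to three. By It\^o's formula, $\Theta_s^{-1}(X_{t,s}^{\Theta_t(x)})$ solves an equation of type \eqref{S}, with $\phi$ replaced by $c\phi(c\,\cdot)$. So Theorems \ref{T1} and \ref{T2} hold with $b$, once $U_x$ is replaced by $U_{\Theta_r(x)}$ in the norms and $\partial_t$ by $\partial_t+b\cdot\nabla$.

For unbounded $b$ some such change of norm is necessary. Take $d=1$, $\sigma=1$, $b(x)=x$, $F=V=u_0=0$, and $g_s(x)=\sum_nx_n^{1/q}1_{\{|x-x_n\e^s|\le1\}}$ with $x_n=\e^{n^2}$. Then $g\in\tL_q^p$, but $\psi_0(x_n)\ge cx_n^{1/q}\to\infty$.
\end{rem}

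\begin{rem}\label{Rz}
(a) In Theorem \ref{T2} no power $|z|^k$ with $k>1$ is allowed. This is the classical gradient blow-up. For $t_0\in(0,T)$ and $t>t_0$, put $h=\sin2\pi x_1$ and $\psi_t=h(h^2+t-t_0)^{-1/(2k)}$. Then
$$|\partial_t\psi+\Delta\psi|\le c(h^2+t-t_0)^{-(k+1)/(2k)}\le c'(1+|\nabla\psi|^{k+1}).$$
So $\psi$ solves \eqref{P} for $t>t_0$ with $V=0$, $F=|z|^k\n$ and bounded $\n,g$. Since $\nabla\psi$ is unbounded, Lemma \ref{LN} shows that there is no solution on $[0,T]$.

(b) For $m\ge2$ and $\gamma>1$, we do not know whether the power $1/\gamma$ in Theorem \ref{T2}(a) is optimal. For $d\ge2$ it cannot exceed $1/(\gamma-\frac1p)$. Indeed, let $v(t,x_2,\dots,x_d)$ be the exploding solution from Theorem \ref{T3}(2) in dimension $d-1$, with $F=(1+|y|)^k\n$ and $k(\gamma-\frac1p)>1$. Then $\psi=(\cos2\pi x_1,\sin2\pi x_1)v$ solves a system with $V=4\pi^2$ and drift $(1+|\partial_1\psi|/2\pi)^k\n$.
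\end{rem}

\begin{exa}\label{Ex}
Let $E=\R^d$, $m=1$, and consider
$$\partial_tu=\Delta u+|\nabla u|^2+Vu+g,\qquad u|_{t=0}=u_0\in C_b^2.$$
By Theorem \ref{T2}(b), it is well-posed for bounded $V$ and any $g\in\tL_q^p$, $(p,q)\in\K_2$. In contrast, for $g=0$ and $V=|x|^{-\delta}$ with any $\delta\in(0,\frac12)$, there are initial values for which $u$ explodes before time $T$. This is proved at the end of Section 5.
\end{exa}

\section{Some lemmas}

The plan is to reduce \eqref{S} to \eqref{P}, to show that a solution of \eqref{P} can be continued as long as it is bounded, and to bound from below the time it needs to grow. The letter $c$ denotes positive constants which may change from line to line. We use two known results.

\medskip\noindent{\bf(A)} (\cite[Theorem 2.1 and its proof]{W2}; see also \cite{KR} and \cite[Theorem 1.1]{XXZZ}.) For $\beta\in\LL_1$, the SDE $\dd X_s=\beta_s(X_s)\dd s+\sigma_s(X_s)\dd W_s$ is strongly and weakly well-posed. Its solutions $X_{t,s}^{\beta,x}$ form a strong Markov family with the properties in Theorem \ref{T1}(3). Write
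$$I_{t,s}^\beta f(x):=\E\int_t^sf_r(X_{t,r}^{\beta,x})\dd r.$$
For $(p,q)\in\K_2$ and $f\in\tL_q^p$, the Krylov and Khasminskii estimates hold:
\begin{equation}\label{KK}
\sup_{t,x}I_{t,T}^\beta|f|(x)\le c_\beta\|f\|_{\tL_q^p},\qquad\sup_{t,x}\E\,\e^{\int_t^T|f_r|(X_{t,r}^{\beta,x})\dd r}<\infty.
\end{equation}

\noindent{\bf(B)} (\cite[Section 3]{XXZZ}, case $b=0$.) For $p,q\in(1,\infty)$ and $h\in\tL_q^p$, the equation $(\partial_t+L_t)w=-h$, $w_T=0$, has a unique solution $w=:Gh$ with
\begin{equation}\label{MR}
\|w\|_{\tL_q^p}+\|\partial_tw\|_{\tL_q^p}+\|\nabla^2w\|_{\tL_q^p}\le c\|h\|_{\tL_q^p}.
\end{equation}

Let $\XX(t,s)$ be the space of functions on $[t,s]\times\R^d$ with finite norm $\|w\|_\infty+\|\nabla w\|_{\LL_1(t,s)}$. Let $\osc_\rho(w)$ be the supremum of $|w_r(x)-w_r(x')|$ over $|x-x'|\le\rho$ and the times $r$ under consideration.

\begin{lem}\label{LG}
Let $(p,q)\in\K_2$ and $\nu:=1-\frac d{2p}-\frac1q$, and let $h$ vanish after time $s$. On $[t,s]\times\R^d$,
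\begin{align}
|Gh|&\le c(s-t)^\nu\|h\|_{\tL_q^p(t,s)},\label{G0}\\
|\nabla Gh|&\le c(s-t)^{\nu-\frac12}\|h\|_{\tL_q^p(t,s)}\quad\text{if }(p,q)\in\K_1.\label{GD}
\end{align}
For bounded $w$ and $\rho\in(0,1]$,
\begin{equation}\label{GN}
\|\nabla w\|_{\LL_1(t,s)}^2\le c\,\osc_\rho(w)\big\{\|\nabla^2w\|_{\LL_2(t,s)}+\rho^{-2}\osc_\rho(w)\big\}.
\end{equation}
Consequently, for some $\varepsilon_0>0$,
\begin{equation}\label{GX}
\|Gh\|_{\XX(t,s)}\le c(s-t)^{\varepsilon_0}\|h\|_{\LL_2(t,s)}.
\end{equation}
\end{lem}

\begin{proof}
If $w$ vanishes at time $1$, the parabolic Sobolev embedding on $[0,1]\times U_0$ bounds $|w|$ by the $L^q_tL^p_x$-norms of $\partial_tw$ and $\nabla^2w$. For $(p,q)\in\K_1$ it also bounds $|\nabla w|$. Rescaling to cylinders of radius $\sqrt{s-t}$ and using \eqref{MR} gives \eqref{G0} and \eqref{GD}.

On a cube $Q$ of diameter $\rho$, the Gagliardo--Nirenberg inequality reads
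$$\|\nabla v\|_{L^{p_0}(Q)}^2\le c\,\osc_Q(v)\big\{\|\nabla^2v\|_{L^{p_0/2}(Q)}+\rho^{2d/p_0-2}\osc_Q(v)\big\}.$$
Summing the powers $p_0/2$ over cubes covering $U_x$ and integrating in time gives \eqref{GN}. Finally, \eqref{GX} follows from \eqref{MR}, \eqref{G0} and \eqref{GN} with $\rho=1$.
\end{proof}

By mollification and \eqref{KK}, It\^o's formula along $X^\beta$ holds for continuous $w\in\XX$ with $\partial_tw,\nabla^2w\in\LL_2$. For the same reason $(Gh)_t=I_{t,T}^0h$ whenever $h\in\tL^p_q$, $(p,q)\in\K_2$.

Let $P_{t,s}f(x):=\E f(X_{t,s}^{0,x})$ and $\psi_t^0:=P_{t,T}u_0$. The gradient estimate in (A), applied to $u_0-u_0(x)$, gives the second of the bounds
\begin{equation}\label{P0}
|\psi_t^0-u_0|\le c(T-t)^{\theta/2},\qquad|\nabla\psi_t^0|\le c(T-t)^{(\theta-1)/2},
\end{equation}
where $\theta=1$ under $(H_1)$. Hence $\psi^0\in\XX(0,T)$. As observed in \cite{W}, $(T-t)\psi_t^0=(G\psi^0)_t$. So $\psi^0$ has the regularity required in Definition \ref{D}(2), and $(\partial_t+L_t)\psi^0=0$. By It\^o's formula and (B), for $h\in\LL_2$ the problem $(\partial_t+L_t)\psi=-h$, $\psi_T=u_0$, is therefore equivalent to $\psi=\psi^0+Gh$. In this case
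\begin{equation}\label{DU}
\psi_t=P_{t,s}\psi_s+G(1_{[t,s]}h)_t,\qquad t\le s.
\end{equation}
We always write $M(t):=\sup_{s\in[t,T]}\|\psi_s\|_\infty$. By \eqref{DU} and \eqref{G0}, $M$ is continuous.

\begin{lem}\label{LL}
Let $\beta\in\LL_1$, and let $u_0,V,g$ be as in $(H_2)$. Then
\begin{equation}\label{LP}
(\partial_t+L_t+\beta\cdot\nabla+V)\psi+g=0,\qquad\psi_T=u_0,
\end{equation}
has a unique solution, which is given by the formula in \eqref{S} with $X=X^\beta$. If $u_0,V,g$ are as in $(H_1)$, and $|\beta|\le f+B$ with $f\in\LL_1$ and a constant $B\ge1$, then
\begin{equation}\label{GE}
\sup_{s\in[t,T]}\|\nabla\psi_s\|_\infty\le cB(1+M(t)),
\end{equation}
where $c$ depends on $\beta$ only through $\|f\|_{\LL_1}$.
\end{lem}

\begin{proof}
Put $h=\beta\cdot\nabla\psi+V\psi+g$. If $\psi$ is known on $(s,T]$, then on $[s-\delta,s]$ the equation reads
\begin{equation}\label{ST}
\psi=\psi^1+G(1_{[s-\delta,s]}h),\qquad\psi^1:=\psi^0+G(1_{(s,T]}h)\in\XX(0,T).
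\end{equation}
By \eqref{GX} and H\"older's inequality, this is a contraction in $\XX(s-\delta,s)$ for a small $\delta$ independent of $s$. This gives existence and uniqueness. The representation follows from It\^o's formula for $\psi_s(X_{t,s}^{\beta,x})\e^{\int_t^sV_r(X_{t,r}^{\beta,x})\dd r}$ and \eqref{KK}.

For data as in $(H_1)$, \eqref{G0} and \eqref{GD} show that \eqref{ST} is also a contraction in the norm $\|w\|_\infty+\|\nabla w\|_\infty$. So the left side $D$ of \eqref{GE} is finite. On $[t,T]$ we have $|h|\le BD+(Df+M(t)|V|+|g|)$. Apply \eqref{DU} on $[r,(r+\delta)\wedge T]$ for $r\ge t$. Use the gradient estimate in (A) for the first term and for the bounded part of $h$, \eqref{P0} if $r+\delta\ge T$, and \eqref{GD} for the rest. For some $\varepsilon>0$ and all $\delta\le1$, this gives
$$D\le c\big\{1+\delta^{-1/2}M(t)+\delta^{1/2}BD+\delta^\varepsilon(D+M(t)+1)\big\}.$$
Taking $\delta=\eta B^{-2}$ with $\eta$ small proves \eqref{GE}.
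\end{proof}

The next estimate is uniform over all drifts. It explains the exponent \eqref{gam}: a drift of size $B$ can confine the process to a ball of radius $1/B$, and on $\R^d$ it can also carry this ball through $B$ unit cells per unit time.

\begin{lem}\label{LK}
Let $(p,q)\in\K_2$, and let $0\le f\in\tL_q^p$ be a function on $[0,T]\times E$. There exist $c>0$ and a finite absolutely continuous measure $\omega\ge\dd r$ on $[0,T]$ with the following property. For all $\beta\in\LL_1$, $t<s$, $x\in\R^d$ and $B\ge1$, with $H:=I_{t,s}^\beta|\beta|^2(x)$,
\begin{align}
I_{t,s}^\beta f(x)&\le c(s-t)^\nu(1+H),\label{K1}\\
I_{t,s}^\beta f(x)&\le cB^{\gamma-2}\big\{H+B^2\omega([t,s])+B\big\}.\label{K2}
\end{align}
In particular, for every $\varepsilon>0$ there is $c_\varepsilon$, independent of $\beta,t,s,x$, such that
\begin{equation}\label{K3}
I_{t,s}^\beta f(x)\le\varepsilon H+c_\varepsilon.
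\end{equation}
\end{lem}

\begin{proof}
(a) Write $X=X_{t,\cdot}^{\beta,x}$ and $X^0=X_{t,\cdot}^{0,x}$, and let
\begin{equation}\label{Z}
Z:=\exp\bigg(-\int_t^s\langle(\sigma^{-1}_r\beta_r)(X_r),\dd W_r\rangle-\frac12\int_t^s|\sigma^{-1}_r\beta_r|^2(X_r)\dd r\bigg).
\end{equation}
By \eqref{KK} and Girsanov's theorem, $X$ has under $Z\PP$ the law of $X^0$. Since $-\E\log Z\le cH$, Jensen's inequality gives, for integrable path functionals $\Phi$,
\begin{equation}\label{EN}
\E\Phi(X)\le cH+\log\E\,\e^{\Phi(X^0)}.
\end{equation}
By \eqref{G0} and Khasminskii's lemma, there is $c_0>0$ such that for every interval $[r,r']$, every $x'$ and every $h\ge0$,
\begin{equation}\label{KH}
c_0(r'-r)^\nu\|h\|_{\tL_q^p(r,r')}\le1\quad\Longrightarrow\quad\E\,\e^{\int_r^{r'}h_v(X_{r,v}^{0,x'})\dd v}\le2.
\end{equation}
These two facts imply \eqref{K1}.

(b) Let $i=1$ for $E=\R^d$ and $i=2$ for $E=\T^d$, so that $2\nu+i/q=2-\gamma$. For a continuous path $\xi$ on $[t,s]$, define
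$$\zeta_0=t,\qquad\zeta_{j+1}=s\wedge\inf\{r>\zeta_j:|\xi_r-\xi_{\zeta_j}|=1\},\qquad n=\min\{j:\zeta_j=s\}.$$
Put $x_r:=\xi_{\zeta_j}$ for $r\in[\zeta_j,\zeta_{j+1})$, and introduce the clock
$$C(r):=\int_t^r\big(B^2+B^i\|f_v1_{U_{x_v}}\|_{L^p}^q\big)\dd v.$$
Let $t=\tau_0<\dots<\tau_N=s$ list the times $\zeta_j$ together with the times at which $C$ is an integer, and put $\tau_k=s$ for $k>N$. These are stopping times, and $N\le n+C(s)$.

At time $\tau_k<s$ the ball $U:=U_{x_{\tau_k}}$ is known. So is the time $\tau'\le s$ at which the clock, computed with this fixed ball, has advanced by one (with $\tau'=s$ if this does not happen). We have $\tau_{k+1}\le\tau'$, the path stays in $U$ on $[\tau_k,\tau_{k+1})$, and
$$\tau'-\tau_k\le B^{-2},\qquad\|f1_U\|_{\tL_q^p(\tau_k,\tau')}\le B^{-i/q}.$$
Let $\lambda:=B^{2-\gamma}/c_0$. For $\xi=X^0$, \eqref{KH} and the strong Markov property give
$$\E\Big[\e^{\lambda\int_{\tau_k}^{\tau_{k+1}}f_r(X_r^0)\dd r}\,\Big|\,\mathscr F_{\tau_k}\Big]\le2^{1_{\{\tau_k<s\}}}.$$
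By iteration and Fatou's lemma, $\Phi(\xi):=\lambda\int_t^sf_r(\xi_r)\dd r-N\log2$ satisfies $\E\,\e^{\Phi(X^0)}\le1$.

(c) On $\R^d$, take $\omega=\dd r$; then $C(s)\le B^2(s-t)+nB\|f\|^q_{\tL_q^p}$. On $\T^d$, take $\omega(\dd r)=(1+\sup_x\|f_r1_{U_x}\|_{L^p}^q)\dd r$, which is finite by periodicity; then $C(s)\le B^2\omega([t,s])$. In both cases $N\le B^2\omega([t,s])+cBn$.

Now let $\xi=X$. It\^o's formula for $|X_r-X_{\zeta_j}|^2$ gives
$$\E n\le1+\E\sum_j|X_{\zeta_{j+1}}-X_{\zeta_j}|^2\le1+2I_{t,s}^\beta|\beta|(x)+c(s-t).$$
Since $2B|\beta|\le|\beta|^2+B^2$, we obtain $\E N\le c\{H+B^2\omega([t,s])+B\}$. By \eqref{EN}, $\lambda I_{t,s}^\beta f(x)\le cH+\E N$, which proves \eqref{K2}. As $\gamma<2$, taking $B$ large gives \eqref{K3}.
\end{proof}

\begin{lem}\label{LC}
Let $u_0,V,g$ be as in $(H_2)$, $f\in\LL_1$, and $R,K>0$. There is $c>0$ such that $\|\nabla\psi\|_{\LL_1(t_0,T)}\le c$ whenever $t_0\in[0,T)$, $\beta\in\LL_1(t_0,T)$, and $\psi$ solves \eqref{LP} on $[t_0,T]$ with
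$$|\psi|\le R,\qquad|\beta|\le f+K|\nabla\psi|.$$
\end{lem}

\begin{proof}
All constants below are independent of $(t_0,\beta,\psi)$. Put $h:=R|V|+|g|\in\LL_2$.

(a) It\^o's formula for $|\psi|^2$ gives $I_{t,T}^\beta|\nabla\psi|^2\le c(1+I_{t,T}^\beta h)$. So $H:=I_{t,T}^\beta|\beta|^2(x)$, which is finite by \eqref{KK}, satisfies
$$H\le c+cI_{t,T}^\beta(h+f^2)(x)\le c+\tfrac12H$$
by \eqref{K3}. Thus $H\le c$ for all $t\ge t_0$ and all $x$. By the strong Markov property, the stochastic integral in \eqref{Z} has bounded BMO norm. The reverse H\"older inequality \cite[Theorem 3.1]{K} yields $\E Z^k\le c$ for some $k>1$ depending only on this bound. Hence, for Borel sets $A$,
\begin{equation}\label{AC}
P_{t,s}1_A(x)\le c\,\PP(X_{t,s}^{\beta,x}\in A)^{1-1/k}.
\end{equation}

(b) Let $\Omega(\rho)$ be the supremum of $\osc_\rho(\psi)$ over all admissible $(t_0,\beta,\psi)$. We prove that $\Omega(0+)=0$. Let $\delta\in(0,1)$, $t\ge t_0$ and $s=(t+\delta)\wedge T$. By (a) and \eqref{K1}, for some $\nu>0$,
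\begin{equation}\label{SM}
\E|X_{t,s}^{\beta,x}-x|\le c\sqrt\delta,\qquad|\psi_t(x)-\E\psi_s(X_{t,s}^{\beta,x})|\le c\delta^\nu.
\end{equation}
If $s=T$, it follows that $|\psi_t-u_0|\le c(\delta^\nu+\delta^{\theta/2})$.

Suppose $s=t+\delta$. By the gradient estimate in (A), there is $\eta>0$ such that $|x-x'|\le\eta\sqrt\delta$ implies $P_{t,s}1_A(x)+P_{t,s}1_{A^c}(x')\ge\frac12$ for all $A$. By \eqref{AC}, there is $c_1\in(0,1)$ with
$$\PP(X_{t,s}^{\beta,x}\in A)+\PP(X_{t,s}^{\beta,x'}\notin A)\ge c_1\quad\text{for all }A.$$
So the two laws have a coupling $(Y,Y')$ with $\PP(Y=Y')\ge c_1$, and $\E|Y-Y'|\le c\sqrt\delta$ by \eqref{SM}. Splitting according to whether $|Y-Y'|\le\rho$, and including the case $s=T$, we get
$$\Omega(\eta\sqrt\delta)\le(1-c_1)\Omega(\rho)+c\big(\rho^{-1}\sqrt\delta+\delta^\nu+\delta^{\theta/2}\big).$$
Letting $\delta\downarrow0$ and then $\rho\downarrow0$ gives $\Omega(0+)=0$.

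(c) Let $w:=\psi-\psi^0=G(\beta\cdot\nabla\psi+V\psi+g)$. By (b) and \eqref{P0}, $\osc_\rho(w)\to0$ uniformly as $\rho\downarrow0$. By \eqref{MR},
$$\|\nabla^2w\|_{\LL_2(t_0,T)}\le c\big(1+\|\nabla w\|_{\LL_1(t_0,T)}^2\big)<\infty.$$
Inserting this into \eqref{GN} with a small $\rho$ bounds $\|\nabla w\|_{\LL_1(t_0,T)}$.
\end{proof}

\begin{lem}\label{LN}
Assume $(H_1)$ or $(H_2)$.
\begin{enumerate}
\item[$(1)$] The PDE \eqref{P} has at most one solution on each $[t,T]$. Under $(H_1)$, the gradient of a solution is bounded.
\item[$(2)$] If \eqref{P} has a solution on $[0,T]$, then all assertions of Theorem \ref{T1} hold.
\item[$(3)$] Under $(H_2)$, either \eqref{P} has a solution on $[0,T]$, or there is $t_*\in[0,T)$ such that it has a solution on $[t,T]$ for each $t>t_*$, with $M(t)\to\infty$ as $t\downarrow t_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Under $(H_2)$, the map $\psi\mapsto h:=F(\cdot,\psi,\nabla\psi)\cdot\nabla\psi+V\psi+g$ is Lipschitz from bounded subsets of $\XX(t,s)$ to $\LL_2(t,s)$, uniformly in $t,s$. By \eqref{GX}, the right side of \eqref{ST} is a contraction on any given ball around $\psi^1$ once $\delta$ is small. This gives local existence and uniqueness. It also shows that a solution on $(s,T]$ with finite $\XX$-norm extends to $[(s-\delta)^+,T]$. If $|\psi|\le R$, then $(H_2)$ gives $|\beta|\le|F(\cdot,0,0)|+c(1+|\nabla\psi|)$, so the $\XX$-norm is finite by Lemma \ref{LC}. This proves (3), and (1) under $(H_2)$.

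Under $(H_1)$, Lemma \ref{LL} with $f=|\beta|$ shows that every solution has bounded gradient. So any two solutions solve \eqref{P} with $F$ replaced by
\begin{equation}\label{TR}
F^{(n)}_t(x,y,z):=F_t(x,\pi_ny,\pi_nz)
\end{equation}
for large $n$, where $\pi_n$ is the projection onto the ball of radius $n$. Since $F^{(n)}$ satisfies $(H_2)$, they coincide.

If $\psi$ solves \eqref{P} and $\beta=F(\cdot,\psi,\nabla\psi)$, then $X^\beta$ solves \eqref{S} by Lemma \ref{LL}. Conversely, a solution of \eqref{S} with drift $\beta$ equals $X^\beta$ by (A), so its function $\psi$ solves \eqref{LP} and hence \eqref{P}. Together with (1) and (A), this proves (2).
\end{proof}

\section{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

By Lemma \ref{LN}(2), it suffices to solve \eqref{P} on $[0,T]$. We first estimate the time $M$ needs to pass from $R$ to $R^2$.

\begin{lem}\label{LS}
Let $u_0,V,g$ be as in $(H_2)$, let $V^+\in\tL_q^p$ with $(p,q)\in\K_2$, and let $\omega$ be the measure of Lemma \ref{LK} for $f=V^+$. There are $B_0\ge2$ and $c_1>0$ with the following property. Suppose that $B\ge B_0$, $R\ge B^2$, $t<s$, and $\psi$ solves \eqref{LP} on $[t,T]$ with
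$$M(s)=R,\qquad M(t)=R^2,\qquad|\beta|\le f_0+B+R^{-2}|\nabla\psi|\ \text{ on }[t,s].$$
Then $\omega([t,s])\ge c_1B^{-\gamma}\log R-B^{-1}$.
\end{lem}

\begin{proof}
Let $\ell:=\log(R^2+|\psi|^2)$ and $\hat\beta:=\beta+2a\nabla\ell\in\LL_1(t,T)$. By \eqref{LP},
$$(\partial_t+L+\hat\beta\cdot\nabla)\ell=\frac{2\sum_i\langle a\nabla\psi^i,\nabla\psi^i\rangle-2V|\psi|^2-2\langle g,\psi\rangle}{R^2+|\psi|^2}+\langle a\nabla\ell,\nabla\ell\rangle.$$
The right side is at least $c(R^{-4}|\nabla\psi|^2+|\nabla\ell|^2)-2V^+-R^{-1}|g|$. Choose $(t',x)\in[t,s]\times\R^d$ with $\ell_{t'}(x)\ge4\log R$, and abbreviate $If:=I_{t',s}^{\hat\beta}f(x)$. Since $\ell_s\le3\log R$, It\^o's formula gives
\begin{equation}\label{LO}
\log R+cI\big(R^{-4}|\nabla\psi|^2+|\nabla\ell|^2\big)\le S:=I\big(2V^++R^{-1}|g|\big).
\end{equation}
Hence $H:=I|\hat\beta|^2\le c\{If_0^2+B^2(s-t)+S\}$. Applying \eqref{K3} to $f_0^2$, we get
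$$H\le c\{1+B^2(s-t)+S\}.$$
Now apply \eqref{K2} to $V^+$ and \eqref{K3} to $|g|$. As $R^{-1}\le B^{\gamma-2}$,
$$S\le cB^{\gamma-2}\{H+B^2\omega([t,s])+B\}\le cB^{\gamma-2}\{S+B^2\omega([t,s])+B\}.$$
Since $S<\infty$ and $\gamma<2$, for large $B_0$ this gives $S\le c\{B^\gamma\omega([t,s])+B^{\gamma-1}\}$. The claim follows from \eqref{LO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $R_j:=\e^{2^j}$ and $B_j:=\phi(R_j^4)+2^{j/\gamma}$. Since $R_j^4=R_{j+2}$,
$$\int_{R_{j+2}}^{R_{j+3}}\frac{\dd r}{r\phi(r)^\gamma}\le2^{j+2}\phi(R_j^4)^{-\gamma},\qquad 2^jB_j^{-\gamma}\ge2^{-\gamma}\min\{1,2^j\phi(R_j^4)^{-\gamma}\}.$$
So \eqref{G1} implies $\sum_j2^jB_j^{-\gamma}=\infty$. Fix a large $j_0$ and let $J:=\{j\ge j_0:B_j^2\le R_j\}$. The terms with $j\notin J$ are summable, and so is $B_j^{-1}$. Therefore
\begin{equation}\label{DV}
\sum_{j\in J}\big(c_12^jB_j^{-\gamma}-B_j^{-1}\big)=\infty.
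\end{equation}

(a) Assume $(H_2)$ with $\phi$ concave, and suppose that the second alternative in Lemma \ref{LN}(3) occurs. Let $t_j:=\min\{t:M(t)\le R_j\}$. On $[t_{j+1},t_j]$ we have $|\psi|\le R_j^2$. For $j\in J$, concavity gives
$$\phi(|\psi|+|\nabla\psi|)\le\phi(R_j^4)\big(1+R_j^{-4}|\nabla\psi|\big)\le B_j+R_j^{-2}|\nabla\psi|.$$
By Lemma \ref{LS}, $\omega([t_{j+1},t_j])\ge c_12^jB_j^{-\gamma}-B_j^{-1}$ for all $j\in J$. These intervals have disjoint interiors and $\omega$ is finite, which contradicts \eqref{DV}.

(b) Assume $(H_1)$. For $j\in J$, replace $F$ by the truncation \eqref{TR} with $n=R_j^3$. It satisfies $(H_2)$ and is bounded by $f_0+B_j$. So (a), with a constant growth function, gives a solution $\psi^j$ on $[0,T]$. Let $M^j$ be its function $M$, and let $s_j:=\min\{t:M^j(t)\le R_j^2\}$. By \eqref{GE}, on $[s_j,T]$ we have
$$|\nabla\psi^j|\le cB_j(1+R_j^2)\le R_j^3,$$
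provided $j_0$ is large. So $\psi^j$ solves the original equation \eqref{P} on $[s_j,T]$, and we are done if some $s_j$ is zero.

Otherwise $M^j(s_j)=R_j^2$ for all $j\in J$. By uniqueness, the $\psi^j$ are restrictions of one solution $\psi$ with unbounded $M$. With $t_j$ as in (a), we have $s_j=t_{j+1}$ and $|\beta|\le f_0+B_j$ on $[t_{j+1},t_j]$. Lemma \ref{LS} again contradicts \eqref{DV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\psi$ solve \eqref{P} on $[t_0,T]$. We first bound $M(t_0)$ by a constant that is independent of $t_0$ and depends on $F$ only through $f_0,\phi,K$.

Let $\omega$ be the sum of $\|V_r^+\|_\infty\dd r$ and the measure of Lemma \ref{LK} for $f=|g|$. Let $t_j:=\min\{t\ge t_0:M(t)\le2^j\}$ and $B_j:=\phi(2^j)+2^{j/\gamma}$. We claim that
\begin{equation}\label{CL}
\omega([t_j,t_{j-1}])\ge c2^jB_j^{-\gamma}-B_j^{-1}\qquad\text{whenever }\ 1+2\|u_0\|_\infty<2^j\le M(t_0).
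\end{equation}
Write $R=2^j$, $B=B_j$ and $s=t_{j-1}$. As $R\le B^\gamma$, we may assume that $\omega([t_j,s])\le\frac18$. Choose $(t,x)\in[t_j,s]\times\R^d$ with $|\psi_t(x)|\ge\frac78R$. We construct $\hat\beta\in\LL_1(t,s)$ such that, with $If:=I_{t,s}^{\hat\beta}f(x)$, $S:=I|g|$ and $H:=I|\hat\beta|^2$,
\begin{equation}\label{SH}
S\ge R/4,\qquad H\le c\{If_0^2+B^2(s-t)+B^{2-\gamma}S\}.
\end{equation}

In case (a), take $\hat\beta=\beta$. The Feynman--Kac formula on $[t,s]$ gives $\frac78R\le\e^{1/8}(\frac12R+S)$, so $S\ge R/4$. It\^o's formula for $|\psi|^2$ gives $I|\nabla\psi|^2\le c(R^2+RS)\le cRS$. For $k=1\wedge\gamma^{-1}$ we have $2k-1\le(2-\gamma)/\gamma$. By H\"older's inequality and $S\ge R/4$,
$$I|\nabla\psi|^{2k}\le c(RS)^k\le cR^{2k-1}S\le cB^{2-\gamma}S.$$
This proves \eqref{SH}.

In case (b), changing the signs of $\psi$ and $g$ in \eqref{LP} if necessary, we may assume $\psi_t(x)>0$. Take $\hat\beta=(\beta+B^{2-\gamma}\nabla\psi)1_{\{\psi>0\}}$. On $\{\psi>0\}$,
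$$(\partial_t+L+\hat\beta\cdot\nabla)\psi\ge B^{2-\gamma}|\nabla\psi|^2-RV^+-|g|.$$
Tanaka's formula for $\psi^+$ yields
$$\tfrac78R+B^{2-\gamma}I\big(|\nabla\psi|^21_{\{\psi>0\}}\big)\le\tfrac12R+\tfrac18R+S.$$
Since $|\hat\beta|\le f_0+B+(K+1)B^{2-\gamma}|\nabla\psi|1_{\{\psi>0\}}$, \eqref{SH} follows again.

By \eqref{K3}, the term $If_0^2$ in \eqref{SH} can be replaced by a constant. Applying \eqref{K2} with $\Lambda B$ in place of $B$, where $\Lambda\ge1$, we get
$$S\le c\Lambda^{\gamma-2}S+c_\Lambda\{B^\gamma\omega([t,s])+B^{\gamma-1}\},$$
with $c$ independent of $\Lambda$. Taking $\Lambda$ large and using $S\ge R/4$ proves \eqref{CL}.

The assumption on $\phi$ gives $\sum_j2^j\phi(2^j)^{-\gamma}=\infty$, and hence $\sum_j2^jB_j^{-\gamma}=\infty$, while $\sum_jB_j^{-1}<\infty$. Since $\omega$ is finite, \eqref{CL} yields the required bound on $M(t_0)$.

Under $(H_2)$, Lemma \ref{LN}(3) finishes the proof. Under $(H_1)$, the truncations $F^{(n)}$ satisfy $(H_2)$ and the same growth condition as $F$. So their solutions $\psi^{(n)}$ exist on $[0,T]$ and are bounded uniformly in $n$. Their drifts are then bounded by $f_0+c(1+|\nabla\psi^{(n)}|)$, and hence are bounded in $\LL_1$ by Lemma \ref{LC}. By \eqref{GE}, $\nabla\psi^{(n)}$ is bounded uniformly in $n$. Thus $\psi^{(n)}$ solves \eqref{P} for large $n$.
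\end{proof}

\section{Proof of Theorem \ref{T3}}

We reverse time. Thus $u_t:=\psi_{T-t}$ should solve
$$\partial_tu=\Delta u+F(\cdot,u,\nabla u)\cdot\nabla u+Vu+g,\qquad u|_{t=0}=u_0,$$
and we construct an exploding subsolution. Let $\iota=0$ in case (1) and $\iota=1$ in case (2). Let $\kappa:=\frac2{d+4}$, and let $\varepsilon>0$ be small, depending only on $d$ and $\gamma$.

\medskip
(a) \emph{The data.} Define functions $A,B,\lambda$ of $t$ by $A(0)=A_0$ and
$$A'=\lambda A,\qquad\lambda:=B^\gamma A^{-\iota},\qquad B:=\begin{cases}\varepsilon\min\{\phi(\sqrt A),\sqrt A\},&\iota=0,\\ \varepsilon\phi(\kappa^3A),&\iota=1.\end{cases}$$
By the convergence of the integral, $A$ explodes at a time $T^*$ which tends to $0$ as $A_0\to\infty$. Moreover, $B$ is non-decreasing, and $B,\lambda\to\infty$ as $A\to\infty$. (For $\iota=1$, convergence and monotonicity give $r\phi(r)^{-\gamma}\to0$.) We take $A_0$ so large that $T^*<T$, $\lambda\ge1$, $\kappa^3A\ge\sqrt A$, and $B$ is large.

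Let $\xi_t=(\int_0^tB\,\dd s,0,\dots,0)$ if $E=\R^d$, and $\xi_t=0$ if $E=\T^d$. For $t<T^*$, put
\begin{gather*}
\rho:=B|x-\xi_t|,\qquad\Gamma:=\lambda B^{-2}(\cosh\rho-1),\qquad w:=A(1-\Gamma)_+^3,\\
f:=6(d+2)\kappa^{-3}B^\gamma1_{\{\rho<1\}},\qquad\n:=-\frac{x-\xi_t}{|x-\xi_t|}1_{\{0<|x-\xi_t|<1/2\}}.
\end{gather*}
Set $f=0$ and $\n=0$ for $t\ge T^*$, and let $u_0:=w_0$. If $\Gamma<1$, then $\cosh\rho<1+B^2$. So $w_t,f_t,\n_t$ vanish for $|x-\xi_t|\ge\frac12$, and on $\T^d$ we extend them periodically. Note that $\n\cdot\nabla w=|\nabla w|$.

We have $\|f_t1_{U_x}\|_{L^p}\le cB^{\gamma-d/p}$, which is bounded when $E=\T^d$. When $E=\R^d$,
$$\int_0^T\|f_t1_{U_x}\|_{L^p}^q\dd t\le c\int_0^{T^*}|\xi_t'|1_{\{|\xi_t-x|<2\}}\dd t\le4c.$$
Hence $f\in\tL_q^p$ in both cases.

\medskip
(b) \emph{The subsolution inequality.} We show that for $t<T^*$,
\begin{equation}\label{SUB}
\partial_tw-\Delta w\le F(\cdot,w,\nabla w)\cdot\nabla w+Vw+g\quad\text{a.e.}
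\end{equation}
The right side is non-negative, and the left side vanishes where $\Gamma\ge1$. On $\{\Gamma<1\}$,
$$|\nabla\Gamma|=\lambda B^{-1}\sinh\rho,\qquad|\nabla\Gamma|^2=\lambda\Gamma(\cosh\rho+1),\qquad\Delta\Gamma\le d\lambda\cosh\rho.$$
For fixed $A$ and $r$, the expression $A^{-\iota}B^{\gamma-2}(\cosh Br-1)$ is non-decreasing in $B$. Since $|\xi'|\le B$, this gives $-\partial_t\Gamma\le\lambda\Gamma+\lambda\sinh\rho$. Therefore
\begin{align*}
\partial_tw&\le3\lambda A(1-\Gamma)^2\Big(\frac{1-\Gamma}3+\Gamma+\sinh\rho\Big)\le6\lambda A(1-\Gamma)^2\cosh\rho,\\
-\Delta w&=3A(1-\Gamma)^2\Big(\Delta\Gamma-\frac{2|\nabla\Gamma|^2}{1-\Gamma}\Big)\le3\lambda A(1-\Gamma)^2\Big(d-\frac{2\Gamma}{1-\Gamma}\Big)\cosh\rho.
\end{align*}
Adding these, we obtain
\begin{equation}\label{W}
\partial_tw-\Delta w\le3\lambda A(1-\Gamma)^2\Big(d+2-\frac{2\Gamma}{1-\Gamma}\Big)\cosh\rho.
\end{equation}
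If $1-\Gamma\le\kappa$, the right side is non-positive. So let $1-\Gamma>\kappa$, which gives $w\ge\kappa^3A$.

If $\rho<1$, the right side of \eqref{W} is at most $6(d+2)A^{1-\iota}B^\gamma$. This is at most $fw$ in case (1), and at most $f$ in case (2).

If $\rho\ge1$, then $\cosh\rho\le2\sinh\rho$, and
$$|\nabla w|=3\lambda AB^{-1}(1-\Gamma)^2\sinh\rho\ge\kappa^2A^{1-\iota}B^{\gamma-1}.$$
So the right side of \eqref{W} is at most $2(d+2)B|\nabla w|$, and it remains to check that $F\cdot\nabla w\ge2(d+2)B|\nabla w|$. In case (1) we have $w\ge\sqrt A$ and $|\nabla w|\ge\kappa^2A/B\ge\sqrt A$, whence
\begin{equation}\label{C1}
\min\{\phi(w),\,\phi(|\nabla w|),\,|\nabla w|\}\ge B/\varepsilon.
\end{equation}
In case (2) we have $\phi(w)\ge B/\varepsilon$ and $\phi(w)^{2-\gamma}|\nabla w|\ge\kappa^2\varepsilon^{\gamma-2}B$. For small $\varepsilon$, this proves \eqref{SUB} for all four drifts.

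\medskip
(c) \emph{Comparison.} Suppose that \eqref{S} has a solution. By \eqref{KK}, $u$ is bounded on $[0,T]\times\R^d$. Fix $T'<T^*$. On $[0,T']$ the functions $V$ and $g$ are bounded, so by Lemma \ref{LL}, $u$ solves the PDE there and has bounded gradient. Since $F$ is locally Lipschitz, \eqref{SUB} shows that $v:=w-u$ satisfies
$$\partial_tv=\Delta v+\beta'\cdot\nabla v+V'v+g',\qquad v_0=0,$$
with bounded $\beta',V',g'$ and $g'\le0$. The representation in Lemma \ref{LL} gives $v\le0$. Thus $u_t(\xi_t)\ge A(t)\to\infty$ as $t\uparrow T^*$, a contradiction.\qed

\begin{proof}[Proof of the explosion in Example \ref{Ex}]
Choose $(p_0,q_0)\in\K_1$ with $\delta p_0<d$, so that $V=|x|^{-\delta}\in\LL_1$. Step (b) uses only $\gamma\in(0,2)$ and $|\xi'|\le B$. Carry out the construction of case (1) with $\phi(r)=1+r$, $\xi=0$ and any $\gamma\in(0,\delta)$. For large $A_0$ we have $f\le V$, and by \eqref{C1} the inequality \eqref{SUB} holds for $F=z$. Step (c), now with $V',g'\in\LL_1$, gives $u\ge w$ as long as $u$ exists. By Lemma \ref{LN}(3), $\|u_t\|_\infty$ explodes no later than $T^*$.
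\end{proof}

\end{document}
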